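\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Oc}{\mathcal O}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Quadratic ideals whose powers have prescribed regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper is about the following question. If an ideal $I$ in a polynomial ring is generated by quadrics, which of its powers can have a linear resolution, and which values can the regularity of the other powers take? We work over a field $K$ of characteristic $0$. One always has $\reg(I^k)\geq 2k$, with equality precisely when $I^k$ has a linear resolution. By \cite{CHT} and \cite{K} the difference $\reg(I^k)-2k$ is constant for large $k$.

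For monomial ideals the answer is very rigid. Herzog, Hibi and Zheng \cite{HHZ} proved that if a quadratic monomial ideal has a linear resolution, then so do all its powers. For edge ideals the picture has recently been completed. H\`a \cite{Ha} and Dupont Garc\'ia \cite{D} proved the conjecture of Nevo and Peeva that large powers are linear for gap-free graphs. Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM} showed that $\reg(I^k)=\max\{k+\rho,2k+\sigma\}$ for all $k$, where $\rho$ and $\sigma$ depend only on the graph and the field. Thus the whole function is governed by two numbers, and a linear power is never followed by a nonlinear one.

For arbitrary quadrics much less is known. Conca \cite[Example 3.4]{C} found that $I=(a^2,ab,ac,ad,b^2,ae+bd,d^2)$ has $\reg(I)=2$ and $\reg(I^2)=5$. He also constructed ideals whose first nonlinear power is the $m$-th, but these are generated in degree $m+1$. Hoa, Nguyen and Trung \cite{HNT} realized large classes of regularity functions in quotients of polynomial rings, and pointed out that their constructions do not apply to polynomial rings.

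We will show (Theorem \ref{final}) that {\em every strictly increasing function $f$ such that $f(k)-2k$ is nonnegative and eventually constant is the function $\reg(I^k)$ of an ideal generated by quadratic monomials and binomials.} This settles the first half of our question (Corollary \ref{sets}): the sets $\{k : I^k \text{ has a linear resolution}\}$ are exactly the finite and the cofinite sets of positive integers. In particular no fixed number of linear powers forces the remaining ones to be linear, and an ideal with $2$-linear resolution need not have any other linear power. We also show that the square of an ideal with $2$-linear resolution can have regularity doubly exponential in the number of variables (Proposition \ref{square}).

On the other hand, quadrics do obey a law of their own. We prove (Theorem \ref{jump}) that for every ideal generated by quadrics
\[
\reg(I^k)>\reg(I^{k-1})+2\quad\Longrightarrow\quad \reg(I^{k+1})>\reg(I^k).
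\]
In particular $\reg(I^2)>\reg(I)$. This is false in higher degree, by an example of Nguyen and Vu in degree $6$ (see \cite[Section 2]{HNT}). For ideals of finite colength, strict growth was proved by Berlekamp \cite[Corollary 2.2]{Be}. Our two theorems together determine all pairs $(\reg(I),\reg(I^2))$. They do not give a complete classification of regularity functions, since we cannot decide whether $\reg(I^k)$ is strictly increasing for every ideal of quadrics.

In Section 1 we prove the implication displayed above, by differentiating in a general linear section. In Section 2 we study ideals which contain a power of a linear ideal, and prepare monomial ideals of high degree whose powers acquire nonlinear syzygies only late in the resolution. The main step is taken in the last section. There we attach to any ideal $J$ generated in one degree an ideal $Q(J)$ generated by quadrics, and give conditions under which the powers of $J$ and of $Q(J)$ are equally far from having a linear resolution.

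\section{The jump condition}

Let $S$ be a polynomial ring in $n$ variables over $K$ with graded maximal ideal $\mm$, and let $N$ be a finitely generated graded $S$-module. If the linear form $x$ is regular on $N/H^0_\mm(N)$, as a general linear form is, then by \cite[Proposition 20.20]{E}
\begin{equation}
\label{section}
\reg(N)=\max\{\reg H^0_\mm(N),\ \reg(N/xN)\}.
\end{equation}
We will combine this with the fact that a partial derivative maps $I^{k+1}$ into $I^k$, which was used by Herzog and Huneke \cite{HH} to study the Koszul homology of powers.

We set $\reg(I^0)=0$. Following \cite{C}, we say that the regularity of the powers of a quadratic ideal $I$ {\em jumps} at $k\geq 1$ if $\reg(I^k)>\reg(I^{k-1})+2$.

\begin{Theorem}
\label{jump}
Let $I\subset S$ be a nonzero ideal generated by quadrics. If the regularity of its powers jumps at $k$, then $\reg(I^{k+1})>\reg(I^k)$.
\end{Theorem}

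\begin{proof}
Put $\rho=\reg(S/I^k)$, and suppose that $\reg(I^{k+1})\leq\reg(I^k)$. Then
\[
\reg(S/I^{k+1})\leq\rho,\qquad\text{and}\qquad \reg(S/I^{k-1})\leq\rho-3\quad\text{if } k\geq2.
\]
Choose general linear forms $x_1,\ldots,x_n$, and set $H_{i,j}=H^0_\mm(S/(I^j,x_1,\ldots,x_i))$ for $j=k-1,k,k+1$. By (\ref{section}), $\reg(S/I^j)$ is the largest degree in which one of $H_{0,j},\ldots,H_{n,j}$ is nonzero. Let $i$ be the largest index with $(H_{i,k})_\rho\neq0$. Since $\rho>0$ we have $i<n$.

We now write $S$ for $S/(x_1,\ldots,x_i)$ and $I$ for the image of our ideal in it, and put $H=H_{i,k}$ and $x=x_{i+1}$. As $x$ is regular on $(S/I^k)/H$, the module $H/xH$ embeds into $H_{i+1,k}$. By the choice of $i$ we get
\begin{equation}
\label{top}
0\neq H_\rho=xH_{\rho-1}.
\end{equation}
The partial derivatives of the quadrics in $I$ span $S_1$. Otherwise, after a change of coordinates, some variable would not occur in these quadrics. It would then be regular on $S/I^k$, and $H$ would be zero.

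Let $h$ be a form of degree $\rho-1$ with $\mm^rh\subset I^k$ for some $r$. Let $q\in I$ be a quadric and $\partial$ a partial derivative. The form $qh$ represents an element of $(H_{i,k+1})_{\rho+1}=0$, so that $qh\in I^{k+1}$. For $s\in\mm^{r+1}$ we have $s\,\partial h=\partial(sh)-(\partial s)h\in I^{k-1}$. Hence $\partial h$ represents an element of $(H_{i,k-1})_{\rho-2}=0$, so that $\partial h\in I^{k-1}$. It follows that
\[
(\partial q)h=\partial(qh)-q\,\partial h\in I^k.
\]
Since the forms $\partial q$ span $S_1$, this shows that $S_1H_{\rho-1}=0$, contradicting (\ref{top}).
\end{proof}

\begin{Corollary}
\label{second}
Let $I$ be a nonzero ideal generated by quadrics. Then $\reg(I^2)>\reg(I)$. If $I^{k-1}$ and $I^{k+1}$ have linear resolutions, then $\reg(I^k)\leq 2k+1$.
\end{Corollary}

\begin{proof}
The first assertion is clear if $\reg(I)=2$, and otherwise there is a jump at $1$. For the second, if $\reg(I^k)\geq 2k+2$, then there is a jump at $k$, and hence $\reg(I^{k+1})>2k+2$.
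\end{proof}

\section{Ideals containing a power of a linear ideal}

Let $R$ be a polynomial ring over $K$ with graded maximal ideal $\mm$. For a finitely generated graded $R$-module $G$ we denote by $t_i(G)$ the largest degree in which $\Tor_i^R(G,K)$ is nonzero, and we put $t_i(G)=-\infty$ if there is none. If $G\neq 0$ is generated in a single degree $g$, we call
\[
\delta(G)=\reg(G)-g
\]
its {\em defect}. We say that $G$ has {\em property $(L_h)$} if $\delta(G)\leq h$ and $t_i(G)\leq g+i$ for all $i\leq h$. Thus $(L_0)$ means that $G$ has a linear resolution.

\begin{Lemma}
\label{truncation}
Let $G\neq0$ be torsion-free and generated in degree $g$, and let $r\geq 0$. Then
\[
t_i(\mm^rG)\leq\max\{t_i(G),g+r+i\}\quad\text{and}\quad \delta(\mm^rG)=\max\{\delta(G)-r,0\}.
\]
In particular, if $G$ has property $(L_h)$ with $h\geq1$, then $\mm G$ has property $(L_{h-1})$.
\end{Lemma}

\begin{proof}
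The module $G/\mm^rG$ vanishes in degrees $\geq g+r$, so $t_i(G/\mm^rG)\leq g+r-1+i$. Now apply the long exact sequence of $\Tor$ to $0\to\mm^rG\to G\to G/\mm^rG\to0$.
\end{proof}

All our examples have the following shape, which also occurs in \cite[Section 4]{C}. Let $U$ be a vector space of new variables, $A=\Sym(U)$ and $S=R\otimes_KA$. Fix $r\geq1$ and a nonzero subspace $W\subset R_1A_r$. For $p,q\geq0$ set
\[
W[p,q]=R\,W^pA_q\subset RA_{rp+q}.
\]
We grade $RA_j$ as a free $R$-module with basis in degree $0$. Then $W[p,q]$ is a submodule generated in degree $p$.

\begin{Lemma}
\label{slices}
Let $I=(W)+(U)^{r+1}\subset S$. Then for all $k\geq 1$
\[
\delta(I^k)=\max_{0\leq i\leq k}\delta\bigl(W[k-i,(r+1)i]\bigr).
\]
\end{Lemma}

\begin{proof}
The ideal $I^k$ is the direct sum of the modules $I^k\cap RA_j$. These are zero for $j<rk$, and equal to $RA_j$ for $j\geq(r+1)k$. For $j=rk+i$ with $0\leq i\leq k$ we have
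\[
I^k\cap RA_j=\sum_{l=0}^{i}R\,W^{k-l}A_{j-r(k-l)}=W[k-i,(r+1)i],
\]
because the summands increase with $l$. So $S/I^k$ is a finite $R$-module, and its local cohomology, and hence its regularity, may be computed over $R$. The summands with $j<rk$ contribute at most $rk-1$. The summand with $j=rk+i$ and $i<k$ contributes
\[
(rk+i)+\reg W[k-i,(r+1)i]-1=(r+1)k-1+\delta\bigl(W[k-i,(r+1)i]\bigr).
\]
Since $W[0,q]$ is free, the formula follows.
\end{proof}

As a first application we show how large the regularity of a square can be.

\begin{Proposition}
\label{square}
Let $\mathfrak b\subset K[x_1,\ldots,x_n]$ be generated by $s$ quadrics. Then there is an ideal $I$ with $2$-linear resolution in $3n+s+5$ variables such that $\reg(I^2)>t_1(\mathfrak b)$. In particular there are ideals with $2$-linear resolution in $O(r)$ variables with $\reg(I^2)>2^{2^r}$.
\end{Proposition}

\begin{proof}
Write the generators of $\mathfrak b$ as $q_j=\sum_i\ell_{ji}x_i$. In the free $K[x_0,\ldots,x_n]$-module with basis $u_0,\ldots,u_n$ let $\varphi_1,\ldots,\varphi_{n+s}$ be the $n$ elements $x_0u_i-x_iu_0$, followed by the $s$ elements $\sum_i\ell_{ji}u_i$. Let $C$ be the quotient by these elements.

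The substitution $u_i\mapsto x_i$ shows that the last $s$ coefficients of a relation among the $\varphi_j$ form a relation among the $q_j$. Conversely, $x_0$ times any relation among the $q_j$ arises in this way, since $x_0\sum_i\ell_{ji}u_i\equiv q_ju_0$ modulo $\varphi_1,\ldots,\varphi_n$. The relations among the $\varphi_j$ are generated by those with coefficients of degree at most $\reg(C)+1$. Putting $x_0=1$ we obtain $t_1(\mathfrak b)\leq\reg(C)+3$.

Let $R=K[x_0,\ldots,x_n,y,z]$, and let $U$ have the basis $u_0,\ldots,u_n,v_1,\ldots,v_{n+s},w$. Let $G\subset RU$ be generated by all $yu_i$, all $yv_j$ and all $\gamma_j=zv_j-\varphi_j$. The $\gamma_j$ are linearly independent over $R/(y)$. Therefore the relations of $G$ are freely generated by the linear relations which express $y\gamma_j$ in terms of the $yu_i$ and $yv_j$. Hence $G$ has a linear resolution, and $C(-1)$ is a direct summand of $G/(y,z)G$.

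Let $W$ be spanned by the generators of $G$ together with $yw$ and $zw$, and set $I=(W)+(U)^2$. As $W[1,0]=G\oplus(y,z)w$, Lemma \ref{slices} shows that $I$ has a linear resolution. If $\reg(C)\geq1$, then the inequalities
\[
\reg(C)+1\leq\reg(G/(y,z)G)\leq\max\{1,\reg((y,z)G)-1\}
\]
give $\delta((y,z)G)\geq\reg(C)$, and this is trivial if $\reg(C)=0$. Since $(y,z)Gw$ is a direct summand of $W[2,0]$, we get $\reg(I^2)\geq\reg(C)+4>t_1(\mathfrak b)$.

For the last assertion take the ideals of Koh \cite{Ko}, which are generated by $O(r)$ quadrics in $O(r)$ variables and satisfy $t_1(\mathfrak b)\geq2^{2^r}$.
\end{proof}

We now prepare the monomial ideals needed in Section 3. The labeled cycle in the next proof is a variant of the one proposed in \cite[Hint 5.2]{C} to extend an example of Sturmfels \cite{St}.

\begin{Lemma}
\label{step}
For each $m\geq1$ there is a monomial ideal $B_m$, generated in a single degree, with $\delta(B_m^k)=0$ for $k<m$ and $\delta(B_m^k)=1$ for $k\geq m$.
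\end{Lemma}

\begin{proof}
Take $B_1=(y^2,z^2)$. For $m\geq2$ let $R=K[y,z]$, let $U$ have the basis $u_1,\ldots,u_{2m}$, and put $\varepsilon_i=u_iu_{i+1}$, with indices modulo $2m$. Let $W$ be spanned by $z\varepsilon_2$, $z\varepsilon_4$ and the $y\varepsilon_i$ with $i\neq2,4$, and set $B_m=(W)+(U)^3$. By Lemma \ref{slices} it suffices to prove that $\delta(W[p,q])\leq1$, that this defect is $0$ for $p<m$, and that it is $1$ for $p\geq m$ and $q=0$.

Fix a monomial $\mu\in A_{2p+q}$. Call $a\in\mathbb Z_{\geq0}^{2m}$ {\em admissible} if $\sum a_i=p$ and $\varepsilon^a$ divides $\mu$. Let $C_\mu$ be the set of the numbers $a_2+a_4$ with $a$ admissible. Then $W[p,q]$ is the direct sum over all $\mu$ of the ideals $(y^{p-c}z^c:c\in C_\mu)$. The defect of such an ideal is the largest number of integers lying strictly between two consecutive elements of $C_\mu$.

Let $a\neq a'$ be admissible, and suppose that $a_i<a'_i$. If $a_{i-1}\leq a'_{i-1}$, then $\varepsilon^au_i$ divides $\mu$. If $a_{i+1}\leq a'_{i+1}$, then $\varepsilon^au_{i+1}$ divides $\mu$. Assume that at least one of these two inequalities holds. We raise $a_i$ by one and lower by one an entry $a_j>a'_j$, where we take $j=i\pm1$ if possible. The result is admissible and closer to $a'$, and $a_2+a_4$ has changed by at most $1$.

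If no such move is available for $a$, nor for $a'$, then the signs of the entries of $a-a'$ alternate around the whole cycle. This forces $p\geq m$. In this case we move $a$ towards $a'$ by adding $\pm(1,-1,\ldots,1,-1)$, which preserves $\varepsilon^a$ and changes $a_2+a_4$ by $2$. By induction on $\sum|a_i-a_i'|$, consecutive elements of $C_\mu$ differ by at most $2$, and by $1$ if $p<m$.

Finally, for $p\geq m$ and $\mu=u_1\cdots u_{2m}\varepsilon_1^{p-m}$ there are exactly two admissible vectors, and $C_\mu=\{0,2\}$.
\end{proof}

\begin{Proposition}
\label{source}
Let $e(1),e(2),\ldots$ be nonnegative integers with $e(k)=b$ for $k\geq N$, where $N\geq 2$. Then there is a monomial ideal $J$, generated in a single degree, such that $\delta(J^k)=e(k)$ for all $k$, and such that $J^k$ has property $(L_{e(k)})$ for $k<N$.
\end{Proposition}

\begin{proof}
The minimal resolution of a product of ideals in disjoint sets of variables is the tensor product of their minimal resolutions. In particular defects add up in such a product.

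Choose an integer $\tau>\max_ke(k)$. Put $g(0)=0$, and $g(k)=\tau k+e(k)$ for $1\leq k<N$. Then $g$ is increasing. Let $B$ be the product, in pairwise disjoint sets of variables, of $g(m)-g(m-1)$ copies of $B_m$ for each $m=1,\ldots,N-1$, and let $c$ be the degree of its generators. By Lemma \ref{step},
\[
\delta(B^k)=g(\min\{k,N-1\})\qquad\text{and}\qquad t_i(B^k)\leq ck+2i.
\]
The inequality holds because each factor has defect at most $1$, and contributes nothing to the defect in homological degree $0$.

Let $\mathfrak n$ be generated by the variables of the ring of $B$, and set $J'=\mathfrak n^\tau B$. By Lemma \ref{truncation} the defect of $(J')^k=\mathfrak n^{\tau k}B^k$ is $e(k)$ for $k<N$, and $0$ for $k\geq N$. The same lemma gives $t_i((J')^k)\leq ck+\tau k+i$ for $i\leq\tau k$. Hence $(J')^k$ has property $(L_{e(k)})$ for $k<N$. The product $J$ of $J'$ with $b$ copies of $B_N$ in further variables has the required properties.
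\end{proof}

\section{Passing to quadrics}

Let $R=K[x_1,\ldots,x_n]$ with $n\geq2$, and let $J\subset R$ be a nonzero ideal generated in degree $d\geq2$. Let $U$ be a vector space with one basis element $u_\alpha$ for each monomial $x^\alpha$ of degree $d-1$. Set $F=RU$ and $P=\mm^{d-1}(d-1)$, and consider the exact sequence
\[
0\longrightarrow E\longrightarrow F\stackrel{\pi}{\longrightarrow}P\longrightarrow0,\qquad \pi(u_\alpha)=x^\alpha.
\]
The module $E$ is generated in degree $1$, by the binomials $x_iu_\alpha-x_ju_\beta$ with $x_ix^\alpha=x_jx^\beta$. We define
\[
W=\{w\in R_1U:\pi(w)\in J\}\qquad\text{and}\qquad Q(J)=(W)+(U)^2.
\]
Then $RW=\pi^{-1}(J)$, and $Q(J)$ is generated by quadrics. If $J$ is a monomial ideal, then $Q(J)$ is generated by monomials and binomials.

To apply Lemma \ref{slices} we will filter $W[p,q]$ by the powers of $E$. For an $R$-module $G$ we write $\overline G=G/H^0_\mm(G)$. The first lemma says that each factor $E$ lowers the defect, as long as the resolution begins linearly.

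\begin{Lemma}
\label{lower}
Let $G\neq0$ be torsion-free and generated in a single degree. Let $a\geq0$, and let $G_a$ denote either $\overline{E^{\otimes a}\otimes G}$ or $\overline{\Sym^a(E)\otimes G}$. Then:
\begin{enumerate}
\item[(a)] $\delta(G_a)\leq\delta(G)$;
\item[(b)] if $G$ has property $(L_h)$, then $\delta(G_a)\leq\max\{h-a,0\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\Sym^a(E)$ is a direct summand of $E^{\otimes a}$, it suffices to treat tensor powers. The module $\Tor_1(P,G)$ has finite length. Hence $G_1$ is the image of $E\otimes G$ in $F\otimes G$, and in particular is torsion-free. Moreover $G_{a+1}=(G_a)_1$. By induction it is enough to prove (a) for $a=1$, and to show that $G_1$ has property $(L_{h-1})$ if $G$ has property $(L_h)$ with $h\geq1$.

We may assume that $G$ is generated in degree $0$. There are exact sequences
\begin{gather*}
0\to G_1\to F\otimes G\to P\otimes G\to0,\\
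0\to T\to P\otimes G\to(\mm^{d-1}G)(d-1)\to0,
\end{gather*}
where $T=\Tor_1(R/\mm^{d-1},G)(d-1)$. Computing $T$ from the minimal resolution of $G$, we see that it vanishes in degrees $\geq t_1(G)$. Therefore $t_{i+1}(T)\leq t_1(G)+i$. Together with Lemma \ref{truncation} and $d\geq2$ this yields
\begin{equation}
\label{estimate}
t_i(G_1)\leq\max\{t_i(G),\ t_{i+1}(G)-1,\ t_1(G)+i,\ i+1\}.
\end{equation}
The right side is at most $i+1+\delta(G)$. As $G_1$ is generated in degree $1$, this proves (a). If $G$ has property $(L_h)$ with $h\geq1$, then $t_1(G)\leq1$. So the right side of (\ref{estimate}) is at most $i+h$ for all $i$, and at most $i+1$ for $i\leq h-1$. This is property $(L_{h-1})$ for $G_1$.
\end{proof}

Let $\Ec$, $\Fc$ and $\Jc$ be the sheaves on $\Proj R$ associated with $E$, $F$ and $J$. Then $\Ec$ is a subbundle of the trivial bundle $\Fc$, with quotient $\Oc(d-1)$. Let $\Ic$ be the ideal of $\Sym(\Fc)$ generated by $\Ec$. We write $E_1$ for the space of generators of $E$, so that $E_1\subset W$. The next lemma deals with the last step of the filtration.

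\begin{Lemma}
\label{last}
The module $R\,E_1^pA_q$ has a linear resolution for all $p\geq 1$ and $q\geq0$.
\end{Lemma}

\begin{proof}
Call this module $D$. Its sheaf $\mathcal D$ is the component of degree $p+q$ of $\Ic^p$. Locally $\Ic$ is generated by variables, so the Buchsbaum--Eisenbud resolution \cite{BE} of a power of such an ideal gives an exact sequence
\[
\cdots\to\Lc_i\otimes A_{q-i}\to\cdots\to\Lc_1\otimes A_{q-1}\to\Lc_0\otimes A_q\to\mathcal D\to0.
\]
Here $\Lc_0=\Sym^p(\Ec)$, and $\Lc_i$ is the Schur functor of $\Ec$ for the hook $(p,1^i)$. In particular $\Lc_i$ is a direct summand of $\Ec^{\otimes(p+i)}$.

By Lemma \ref{lower}(a) with $G=R$, the module $\overline{E^{\otimes a}}$ has regularity $a$. Hence $\Ec^{\otimes a}$ is $a$-regular, and for $s\geq a$ all sections of $\Ec^{\otimes a}(s)$ come from $E^{\otimes a}$. Thus $\Lc_i$ is $(p+i)$-regular. Splitting our exact sequence into short ones (see \cite[Section 1.8]{L}), we find that the kernel of $\Lc_0\otimes A_q\to\mathcal D$ is $(p+1)$-regular, and that $\mathcal D$ is $p$-regular. It follows that for $s\geq p$ every section of $\mathcal D(s)$ comes from $\Lc_0(s)\otimes A_q$, and hence lies in $D$. So $H^1_\mm(D)_s=0$ for $s\geq p$. As $H^0_\mm(D)=0$, we conclude that $\reg(D)=p$.
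\end{proof}

\begin{Proposition}
\label{filtration}
Let $p\geq1$ and $q\geq0$. There is a filtration $W[p,q]=M^0\supset M^1\supset\cdots\supset M^p$ by graded submodules such that $\reg(M^p)\leq p$ and
\[
\reg(M^a/M^{a+1})\leq p+\delta\Bigl(\overline{\Sym^a(E)\otimes\mm^{q(d-1)}J^{p-a}}\Bigr)\qquad\text{for } 0\leq a<p.
\]
Moreover $M^0/M^1$ is isomorphic to $\mm^{q(d-1)}J^p$, shifted so as to be generated in degree $p$.
\end{Proposition}

\begin{proof}
Homogeneous elements of $W[p,q]$ are sections of twists of $\Sym^{p+q}(\Fc)$. Let $M^a$ be spanned by those which are sections of the corresponding twist of $\Ic^a$. Then $M^a$ contains
\[
D^a=R\,E_1^aW^{p-a}A_q,
\]
with equality for $a=0$.

We claim that $M^a/D^a$ has finite length. Locally on $\Proj R$ we may write $\Fc=\Ec\oplus\Oc\lambda$, and the sheaf of $RW$ becomes $\Ec\oplus\Jc\lambda$. The sheaf of $W[p,q]$ is then
\[
\bigoplus_{l=0}^{p+q}\Sym^l(\Ec)\cdot\Jc^{\max\{p-l,0\}}\lambda^{p+q-l}.
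\]
The sheaves of $M^a$ and of $D^a$ are both equal to the sum of the terms with $l\geq a$. This proves the claim.

If $G\subset G'$ are graded modules with $H^0_\mm(G')=0$ and $G'/G$ of finite length, then the local cohomology sequence shows that $\reg(G')\leq\reg(G)$. Applied to $D^p\subset M^p$, this and Lemma \ref{last} give $\reg(M^p)\leq p$.

Now let $a<p$. The component of degree $p+q$ of $\Ic^a/\Ic^{a+1}$ is the bundle
\[
\mathcal G=\Sym^a(\Ec)\otimes\Oc\bigl((p+q-a)(d-1)\bigr),
\]
and $M^a/M^{a+1}$ embeds into $\bigoplus_sH^0(\mathcal G(s))$. Modulo $\Ic$, the space $W$ maps onto $J_d$ and $A_q$ maps onto $R_{q(d-1)}$. Hence the image of $D^a$ in $\bigoplus_sH^0(\mathcal G(s))$ is the natural image of a shift of $\Sym^a(E)\otimes\mm^{q(d-1)}J^{p-a}$. Since $\Sym^a(\Ec)$ is locally free, the kernel of this natural map is the largest submodule of finite length. So the image of $D^a$ is $\overline{\Sym^a(E)\otimes\mm^{q(d-1)}J^{p-a}}$, shifted so as to be generated in degree $p$. It has finite colength in $M^a/M^{a+1}$, and equals $M^0/M^1$ for $a=0$. The assertions follow.
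\end{proof}

\begin{Theorem}
\label{transfer}
Put $e(k)=\delta(J^k)$, and suppose that $e(k+1)\geq e(k)-1$ for all $k\geq1$. Suppose further that for each $j\geq1$ one of the following conditions holds:

\medskip
$(*)$ $e(j)\leq e(k)$ for all $k\geq j$;

\medskip
$(**)$ $J^j$ has property $(L_{e(j)})$.

\medskip
\noindent
Then $\reg(Q(J)^k)=2k+e(k)$ for all $k\geq1$.
\end{Theorem}

\begin{proof}
Fix $k$. Let $0\leq i<k$, put $p=k-i$, and consider the filtration of $W[p,2i]$ from Proposition \ref{filtration}. For $0\leq a<p$ put $j=p-a$ and
\[
G=\overline{\Sym^a(E)\otimes\mm^{2i(d-1)}J^j}.
\]
If $j$ satisfies $(*)$, then Lemmas \ref{truncation} and \ref{lower}(a) give $\delta(G)\leq e(j)\leq e(k)$. If $j$ satisfies $(**)$, then Lemmas \ref{truncation} and \ref{lower}(b) give
\[
\delta(G)\leq\max\{e(j)-2i(d-1)-a,\,0\}\leq\max\{e(j)-(k-j),\,0\}\leq e(k).
\]
Here we used that $k-j=i+a$, and that $e$ drops by at most one at each step. It follows that $\reg(M^a)\leq p+e(k)$ for all $a$. In particular $\delta(W[k-i,2i])\leq e(k)$.

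For $i=0$ the quotient $M^0/M^1$ is a shift of $J^k$. Therefore
\[
k+e(k)=\reg(M^0/M^1)\leq\max\{\reg(M^0),\ \reg(M^1)-1\}.
\]
Since $\reg(M^1)\leq k+e(k)$, this forces $\delta(W[k,0])=e(k)$. Now apply Lemma \ref{slices} with $r=1$.
\end{proof}

We have now collected everything needed for the main result.

\begin{Theorem}
\label{final}
Let $f$ be a strictly increasing integer-valued function on the positive integers such that $f(k)-2k$ is nonnegative and eventually constant. Then there is an ideal $I$ in a polynomial ring over $K$, generated by quadratic monomials and binomials, such that
\[
\reg(I^k)=f(k)\qquad\text{for all } k\geq1.
\]
\end{Theorem}

\begin{proof}
Put $e(k)=f(k)-2k$. Since $f$ is strictly increasing, $e(k+1)\geq e(k)-1$. Choose $N\geq2$ such that $e(k)$ is constant for $k\geq N$, and let $J$ be the ideal of Proposition \ref{source}. Then $(**)$ holds for $j<N$, and $(*)$ holds for $j\geq N$. By Theorem \ref{transfer} we may take $I=Q(J)$.
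\end{proof}

\begin{Corollary}
\label{sets}
For a set $\mathcal A$ of positive integers the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\mathcal A$ is finite or has finite complement;
\item[(b)] there is an ideal $I$ generated by quadrics such that $I^k$ has a linear resolution if and only if $k\in\mathcal A$;
\item[(c)] there is such an ideal generated by quadratic monomials and binomials.
\end{enumerate}
\end{Corollary}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by \cite{CHT} or \cite{K}. If (a) holds, put $f(k)=2k$ for $k\in\mathcal A$ and $f(k)=2k+1$ otherwise. This function satisfies the hypotheses of Theorem \ref{final}.
\end{proof}

\begin{Corollary}
\label{pairs}
Let $a$ and $b$ be integers.
\begin{enumerate}
\item[(a)] There is an ideal $I$ generated by quadrics with $\reg(I)=a$ and $\reg(I^2)=b$ if and only if $a\geq2$ and $b\geq\max\{a+1,4\}$.
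\item[(b)] There is an ideal $I$ with $2$-linear resolution such that $\reg(I^2)=a$ and $\reg(I^3)=b$ if and only if $a\geq4$ and $b\geq\max\{a+1,6\}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The conditions are necessary by Corollary \ref{second} and Theorem \ref{jump}. For their sufficiency, continue the given values with slope $2$ and apply Theorem \ref{final}.
\end{proof}

What remains undecided is whether $\reg(I^{k+1})\leq\reg(I^k)$ can happen at a place $k$ where there is no jump. For instance, we do not know whether there is an ideal of quadrics whose first three powers have regularities $4$, $6$ and $6$.

\end{document}
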